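# The complexity of best B-term wavelet approximation in ℓ_p

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a signal and a compactly supported wavelet basis, we seek the combination of B basis vectors that is closest to the signal in ℓ_p. Guha and Harb gave a polynomial-time approximation scheme (PTAS) for the Haar basis, but only quasi-polynomial schemes for other wavelets. We give a PTAS for all Hölder continuous compactly supported orthonormal wavelets and every p ∈ [1,∞]. For p < ∞ it runs in almost linear time and has a one-pass version using B·n^{o(1)} space. For images we give a PTAS for every p < ∞. This is the full range: for p = ∞ and the four-tap Daubechies wavelet there is no PTAS unless P = NP. Finally, exact optimization is NP-hard for every p ≠ 2, already for the one-dimensional Haar basis.

## 1. Introduction

Let n = 2^L, G = Z_n^d and N = n^d. Fix a compactly supported orthonormal scaling function Φ that is either the Haar function or Hölder continuous. This covers the Daubechies wavelets, symlets and coiflets. Let (ψ_λ) be the associated periodic discrete wavelet basis of R^G. Given f ∈ R^G and B ≥ 1, put

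OPT = min { ‖f − g‖_p : g is a real combination of at most B of the ψ_λ }.

### Previous results

For p = 2 it is optimal to keep the B largest normalized coefficients. For other p, the best guarantees I know of are these.

- Temlyakov [T] showed that greedy selection is within a constant factor of OPT when 1 < p < ∞. Guha and Harb [GH] obtained the factor O(log n) for all p, in one pass.
- For the Haar basis, [GH] gives a (1+ε)-approximation in polynomial time in every fixed dimension. For d = 1 its time is of order at least n^{1+1/p} and its streaming space at least n^{1/p}. In particular, the space is not sublinear for p = 1.
- For general wavelets and d = 1, [GH] gives a (1+ε)-approximation in time n^{O(log log n)} for p = ∞, and in time n^{O(log n)} for fixed finite p.

Other algorithms for maximum error, such as [GK, KSM, P], concern Haar systems. Guha and Harb ask whether an optimal solution can be found in polynomial time, and they list the computational complexity of the problem as unresolved.

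### New results

Constants may depend on Φ, d and p, but never on n, B, f or ε. Logarithms are to base 2. Time counts arithmetic operations and comparisons on reals, including p-th powers and roots. Space counts stored numbers.

**Theorem 1.** For 0 < ε ≤ 1/2, a deterministic algorithm finds g with at most B terms and ‖f − g‖_p ≤ (1+ε)OPT in the following time.

| | Case | Time |
|---|---|---|
| (a) | d = 1, p = ∞ | n^{O(log(1/ε))} |
| (b) | any d, 1 < p < ∞ | N·(L/ε)^{poly(1/ε)}; for d = 1 the exponent is O(log(1/ε)) |
| (c) | d = 1, p = 1 | n·(L/ε)^{O(log(L/ε))} |
| (d) | d ≥ 2, p = 1 | N·2^{O((L/ε)^{d−1})}, which is n^{O(1/ε)} for d = 2 |
| (e) | Haar, any d, any p | N·(L/ε)^{O(1)} |

Thus there is a PTAS for every p when d = 1, and for every p < ∞ when d = 2.

**Theorem 2.** Let d = 1 and |f(t)| ≤ n^c for a fixed c ≥ 1. In one pass over f(0), …, f(n−1), using time nM and space BM, one can find g with at most B terms and ‖f − g‖_p ≤ (1+ε)OPT + εn^{−c}. One may take

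- M = (L/ε)^{O(log(L/ε))} for p < ∞;
- M = (L/ε)^{O(log(B+1))} for any p;
- M = (L/ε)^{O(1)} for the Haar basis and any p.

**Theorem 3.** For every fixed p ∈ [1,∞] with p ≠ 2, finding the support of an optimal solution is NP-hard, even for d = 1 and the Haar basis.

**Theorem 4.** There is ε₀ > 0 such that, for d = 2, p = ∞ and the four-tap Daubechies wavelet, approximating OPT within a factor 1+ε₀ is NP-hard.

### Method

Except in the Haar case, a cut through the signal is crossed by Θ(log n) wavelets. Each of their coefficients seems to need precision ε/log n, which leads to (log n)^{Θ(log n)} states. We get around this in two ways.

For p = ∞ we round the *function* passed across a cut. The rounding becomes coarser near the cut, at a rate that makes the errors telescope.

For p < ∞ we shift the dyadic grid so that the wavelets crossing much coarser cuts carry little of the optimal error. We treat those greedily and optimize over the others. This combines the shifting method [HM] with the good and bad cubes of Nazarov, Treil and Volberg [NTV].

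Both algorithms build on the idea in [GH] of tabulating over the contribution that a subproblem receives from coarser scales.

## 2. Notation and basic facts

Write Φ(x) = Σ_{t=0}^w h_t Φ(2x−t), with w odd and ∫Φ = 1. Put h′_t = (−1)^t h_{w−t} and Ψ(x) = Σ_t h′_t Φ(2x−t). For d = 1 let φ_{0,k} be the unit vectors. For 1 ≤ j ≤ L and k modulo n/2^j, define

φ_{j,k} = Σ_t h_t φ_{j−1,2k+t},  ψ_{j,k} = Σ_t h′_t φ_{j−1,2k+t}.

For general d, take tensor products of vectors of the same *scale* j. Each pair (j,k) then has one scaling vector φ_{j,k} and 2^d − 1 wavelets. The basis (ψ_λ) consists of all these wavelets and the *top vector* φ_{L,0}, which we count as a wavelet of scale L.

The basis is orthogonal, and vectors of scale j have squared ℓ₂ norm 2^{jd}. Write j(λ) for the scale of λ, and set

a_{j,k}(x) = 2^{−jd}⟨x, φ_{j,k}⟩,  c_λ(x) = 2^{−j(λ)d}⟨x, ψ_λ⟩.

Vectors with index (j,k) vanish outside the *box* S_{j,k} = 2^j k + {0, …, w(2^j−1)}^d, taken modulo n. Its side is between 2^j and w2^j. Write S_λ for the box of ψ_λ. We use four standard facts.

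**(F1)** All these vectors have entries O(1). Each point lies in O(1) boxes of each scale.

**(F2)** The inverse transform computes a_{j−1,l} as a linear combination of O(1) coefficients of scale j, whose boxes all contain S_{j−1,l}. Hence, for i < L, we have a_{i,l}(ψ_λ) = 0 unless j(λ) > i and S_{i,l} ⊂ S_λ.

**(F3)** A combination of vectors of scale j with coefficient array u has ℓ_p norm at most C2^{jd/p}‖u‖_p. Conversely, the array u of scale-j coefficients of any x satisfies 2^{jd/p}‖u‖_p ≤ C‖x‖_p.

**(F4)** If Φ is α-Hölder, then |ψ_λ(t) − ψ_λ(t′)| ≤ C(|t−t′|2^{−j(λ)})^α. For d = 1, before periodization, |ψ_{j,k}(t) − Ψ(2^{−j}t−k)| ≤ C2^{−αj}.

Facts (F1) and (F4) follow from the formula ψ_{j,k}(t) = ∫Ψ(2^{−j}x−k)Φ(x−t)dx, valid before periodization, and its analogue for φ_{j,k}. Fact (F2) follows from the recursion, and (F3) from (F1) and Hölder's inequality.

We may assume B < N. Let t₀ be the (B+1)-st largest value of |c_λ(f)|. Every solution omits one of the B+1 largest coefficients, so

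t₀/C ≤ OPT ≤ CN²t₀.  (1)

The case t₀ = 0 is trivial. In the proofs we take ε small and obtain the factor 1+O(ε). Rescaling ε gives the stated results.

We work with the residual e = f − g = Σ r_λψ_λ. The task is to minimize ‖e‖_p subject to r_λ = c_λ(f) for all but B indices.

## 3. Maximum error in one dimension

This section proves Theorem 1(a). By (1), one of O(L/ε) guesses lies between OPT and (1+ε)OPT. We try them all and keep the best solution with at most B terms. After scaling, it suffices to achieve error 1+O(ε) under the assumption OPT ≤ 1.

### 3.1 Cuts, windows and cells

Identify t ∈ Z_n with the arc [t,t+1) of the circle R/nZ, and assume n ≥ 4. A *cut* is an even element x of Z_n. Its *radius* ρ(x) is the power of two such that x is an odd multiple of 2ρ(x), with the convention ρ(0) = n/2. Its *window* is

M_x = [x−ρ(x), x+ρ(x)).

Distinct windows of equal radius are disjoint, and M_0 is the whole circle.

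Partition M_x into *cells*. The two *terminal* cells are [x−1,x) and [x,x+1). The other cells are [x+R,x+2R) and [x−2R,x−R), for powers of two R with 1 ≤ R ≤ ρ(x)/2.

The cell [x+R,x+2R) is the left half of the window of the cut x+2R, which has radius R. The mirror statement holds on the other side of x. Conversely, a cut x ≠ 0 has two *parents* x ± 2ρ(x), and each half of M_x is a cell of the parent on that side.

It follows that the cuts whose windows contain a point t form a *chain* x_0 = 0, x_1, …, x_k of decreasing radii. Let Q_s be the cell of x_s containing t. For s < k, Q_s is half of the window of x_{s+1}. The last cell Q_k is terminal.

For a cell Q of x, define

κ(Q) = 1 + log(ρ(x)/|Q|) ∈ {1, …, L},  δ(Q) = εκ(Q)/L.

Each value of κ occurs for at most four cells of x. Along a chain, |Q_s| = ρ(x_{s+1}) for s < k, so the logarithms telescope. A chain has at most L cuts, and therefore

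Σ_s δ(Q_s) ≤ 2ε.  (2)

The *home* of λ is the cut of smallest radius whose window contains S_λ. Let H_x be the set of wavelets with home x.

**Lemma 5.** S_λ lies within distance less than 3|S_λ| of its home. In particular, |H_x| = O(L).

*Proof.* Suppose that S_λ is at distance t ≥ 2|S_λ| from its home x, say on the right. Take a power of two R with R ≤ t < 2R. Since t < ρ(x), we have R ≤ ρ(x)/2. Also t + |S_λ| < 3R. So S_λ lies in [x+R,x+3R), the window of the cut x+2R. This cut has smaller radius than x, a contradiction. ∎

### 3.2 A net of polynomial size

For a residual e = Σ r_λψ_λ, define a function on M_x by

u_x = Σ { r_λψ_λ : the home of λ has radius at least ρ(x) }.

Any wavelet whose box contains t has its home on the chain of t. Hence u_x = e on the terminal cells of x, and

u_x = u_x^↑ + Σ_{λ∈H_x} r_λψ_λ on M_x.  (3)

Here u_0^↑ = 0. For x ≠ 0, the function u_x^↑ equals, on each half of M_x, the function of the parent on that side.

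**Lemma 6.** For each cut x one can list a set 𝒩_x of n^{O(log(1/ε))} functions on M_x with the following property. Whenever ‖e‖_∞ ≤ 1, some v ∈ 𝒩_x satisfies |v − u_x| ≤ δ(Q) on every cell Q of x.

*Proof.* Fix a cell Q of length 2^i, and put i′ = max(0, i − ⌈log 3w⌉). Let S_λ meet Q at a point t.

If λ is not in the sum defining u_x, its home comes after x on the chain of t. That home has radius at most |Q|, so j(λ) ≤ i+1.

If λ is in the sum, we claim that j(λ) > i′. This is clear when i′ = 0. Otherwise t lies in a nonterminal cell of the home of λ, of length at least 2^i. So t is at distance at least 2^i from that home. Lemma 5 gives 3w2^{j(λ)} > 2^i, which proves the claim.

Let u be the sum of those terms of u_x whose boxes meet Q. By the claim, u lies in the span of the φ_{i′,k}. Thus

u_x = Σ_k a_{i′,k}(u) φ_{i′,k} on Q,

where k ranges over the O(1) indices whose boxes meet Q.

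By (F2), a wavelet contributes to a_{i′,k}(e − u) only if its box meets Q and its scale lies in (i′, i+1]. There are O(1) such wavelets. All coefficients of e are O(1) by (F3). Hence a_{i′,k}(u) = O(1).

Rounding these O(1) bounded numbers to multiples of δ(Q)/C approximates u_x within δ(Q) on Q. Let 𝒩_x contain every possible outcome, chosen independently on each cell. Since L! ≥ (L/3)^L,

|𝒩_x| ≤ ∏_{κ=1}^L (CL/(εκ))^{O(1)} ≤ (3C/ε)^{O(L)} = n^{O(log(1/ε))}. ∎

### 3.3 The algorithm

A *labeling* chooses v_x ∈ 𝒩_x for each cut, subject to |v_x| ≤ 1+ε on the terminal cells of x. Define v_x^↑ from the labels of the parents, as in (3).

For t ∈ M_x, let Δ_x(t) be the sum of the values of δ on two cells containing t: the cell of x and the cell of the parent on that side. Omit the second term when x = 0.

Call F ⊂ H_x *admissible* if there are numbers r_λ, for λ ∈ H_x, such that |r_λ| ≤ C, r_λ = c_λ(f) outside F, and

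|v_x^↑ + Σ_{λ∈H_x} r_λψ_λ − v_x| ≤ Δ_x on M_x.  (4)

Here C is the constant from (F3).

For each F this is a linear program with bounded variables, and Δ_x ≥ ε/L. Round its data to O(log(n/ε)) bits and solve it with tolerance 1.5Δ_x. This gives a polynomial-time test that accepts every admissible F. Whenever it accepts, it returns r_λ satisfying (4) with tolerance 2Δ_x.

Let the *cost* of x be the least size of an accepted F, or ∞ if there is none. There are only 2^{O(L)} sets F to test.

The cost of x depends only on the labels of x and its parents. Moreover, the parents of the midpoint of a dyadic interval are its endpoints. For each dyadic interval and each pair of endpoint labels, we tabulate the least total cost of the cuts strictly inside it. Each entry is found by trying all labels for the midpoint. Finally we try all labels for 0. This finds a labeling of minimum cost in time n^{O(log(1/ε))}.

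Apply Lemma 6 to an optimal residual. By (3), the resulting labeling has total cost at most B. So the algorithm's solution has at most B terms.

To bound its residual e at a point t, add the inequalities (4), with tolerance 2Δ, along the chain x_0, …, x_k of t. The labels telescope, and (2) gives

|e(t) − v_{x_k}(t)| ≤ 4 Σ_s δ(Q_s) ≤ 8ε.

Hence ‖e‖_∞ ≤ 1+9ε. This proves Theorem 1(a). ∎

## 4. Optimizing over good wavelets

In this section d and p are arbitrary.

### 4.1 Short floating-point numbers suffice

Fix an upper bound U ≥ 2·OPT and an additive tolerance ξ ≤ U. For Theorem 1, use (1) to choose ξ ≤ εOPT with U/ξ = O(N²/ε). For Theorem 2, take U = 2n^{c+1} and ξ = εn^{−c}.

Put η = ε/(CL) and θ = ξ/(CLN), with C large. Let fl round toward zero to the set {0} ∪ {±θ(1+η)^i : i ≥ 0}. Then |fl(x) − x| ≤ η|x| + θ. Let Γ consist of the elements of this set of modulus at most a large constant times U. In both settings, |Γ| = (L/ε)^{O(1)}.

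Fix a *shift* s ∈ Z_n. The *blocks* of scale j are the cubes (s,…,s) + 2^j k + [0,2^j)^d. They form a tree with root G.

Given coefficients r, perform the following computation.

1. Put r̃_λ = fl(r_λ), and let ã_{L,0} be the rounded top coefficient.
2. Run the inverse transform, applying fl to each new scaling coefficient ã_{j,k}.
3. For a one-point block {t}, put E_{\{t\}} = |ã_{0,t}|. For a larger block I, let E_I be fl of the ℓ_p norm of its children's values.

**Lemma 7.** If e = Σ r_λψ_λ, then |E_G − ‖e‖_p| ≤ ε‖e‖_p + ξ. Every rounded number is O(‖e‖_p + ξ).

*Proof.* Multiply each rounding error in steps 1 and 2 by the wavelet or scaling vector to which it belongs. Let y_j be the sum of these vectors over all roundings used to obtain the array ã_j, including its own.

By induction, y_j lies in the span of the φ_{j,k}, and ã_{j,k} = a_{j,k}(e + y_j). Apply both parts of (F3), first to the rounding of the scale-j wavelet coefficients and then to the rounding of ã_{j−1}. This gives

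‖y_{j−1}‖_p ≤ ‖y_j‖_p + O(η)(‖e‖_p + ‖y_j‖_p) + O(Nθ).

Also ‖y_L‖_p = O(η‖e‖_p + Nθ). Since Lη is small, every y_j has norm O(Lη‖e‖_p + LNθ).

Now ã_0 = e + y_0. Each of the L rounds of step 3 changes the norm of the current array by at most η times that norm plus Nθ. This proves the first assertion. The second follows from these bounds and (F3). ∎

### 4.2 Good and bad wavelets

The *hull* of λ is the smallest block containing S_λ. The *depth* of λ is the scale of its hull minus j(λ). Given an integer K ≥ 0, call λ *good* if its depth is at most K, and *bad* otherwise.

For a block I of scale j, define two sets:

- H(I) is the set of good wavelets with hull I.
- ∂I is the set of good wavelets of scale at most j whose boxes meet I but are not contained in I.

Put D = Σ_{k=0}^K 2^{k(d−1)}. Thus D = K+1 for d = 1, and D = O(2^{K(d−1)}) for d ≥ 2.

**Lemma 8.** H(I) has O(2^{k(d−1)}) members of depth k. The set ∂I is covered by O(1) sets H(I′). In particular, both H(I) and ∂I have size O(D).

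*Proof.* A box with hull I crosses one of the O(1) hyperplanes that separate the children of I. This gives the first bound.

Let λ ∈ ∂I. Its hull is a proper ancestor I′ of I. Its box crosses a hyperplane separating the children of I′, within distance O(2^j) of I. Only O(1) hyperplanes of the scale-j grid are that close to I. Each of them separates the children of at most one ancestor. ∎

**Lemma 9.** Let K ≥ 1 and P = 2^K+1. Choose s = ⌊tn/P⌋ with t uniform in {0, …, P−1}. For every λ and 0 ≤ k ≤ K, the probability that λ has depth greater than k is O(2^{−k}).

*Proof.* Put m = j(λ)+k. We may assume m < L. If the depth exceeds k, then s modulo 2^m lies in one of d fixed intervals of length O(2^{j(λ)}). Because P is odd, the numbers tn/P modulo 2^m are P equally spaced points. The probability is therefore O(2^{−k} + 1/P). ∎

Shifts with an odd denominator are a standard device; see [C]. Our algorithms try all P of them.

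### 4.3 The dynamic program

**Proposition 10.** For a given shift, in time N(L/ε)^{O(D)} one can compute at most |Γ| *candidates* (g,E) with the following properties.

1. Each g is a combination of at most B good wavelets, and |E − ‖f−g‖_p| ≤ ε‖f−g‖_p + ξ.
2. Suppose g* is a combination of b ≤ B good wavelets and ‖f−g*‖_p ≤ U. Then some candidate has at most b terms and E ≤ (1+ε)‖f−g*‖_p + ξ.

For d = 1 this can be done in one pass with space B(L/ε)^{O(D)}.

*Proof.* Fix r̃_λ = fl(c_λ(f)) for bad λ. For good λ let r̃_λ range over Γ, and charge 1 if it differs from fl(c_λ(f)). Allow only assignments for which the computation of §4.1 stays in Γ. For every value E of E_G, we find an assignment of least charge.

The *state* of a block I of scale j consists of:

- the O(1) values ã_{j,k} whose boxes meet I;
- the values r̃_λ for λ ∈ ∂I.

There are |Γ|^{O(D)} states.

A state of I and an assignment on H(I) determine the state of each child J. Indeed, ∂J ⊂ ∂I ∪ H(I). By (F2), the scaling values of J depend only on scale-j coefficients whose boxes meet I. Every scale-j wavelet whose box meets I is bad, or in ∂I, or in H(I).

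Consequently, E_I is determined by the state of I and the values of the good wavelets with boxes inside I. Let T_I[σ,E] be the least charge of these wavelets that gives E_I = E from state σ. This is immediate for one-point blocks.

For a larger block, the good wavelets inside I are partitioned into H(I) and those inside the individual children. To compute T_I, enumerate the state, the assignment on H(I), and the children's values E_J. Add the children's table entries to the charge on H(I), and minimize. At the root, also require that ã_{L,0} equal the value assigned to the top vector.

Discard entries of charge greater than B, and store with each entry its list of charged values. These lists have length at most |I|, so the stated time bound holds.

For each value E at the root, take a cheapest assignment. Put r_λ = r̃_λ at the charged indices and r_λ = c_λ(f) elsewhere, and let g = f − Σ r_λψ_λ. Since fl(r) = r̃, Lemma 7 gives property 1. Rounding the coefficients of f − g* gives an allowed assignment of charge at most b, so Lemma 7 also gives property 2.

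For streaming, regard the tables and the scaling and wavelet coefficients of f as items to be computed. An item of scale j is computed from O(D) other items. It depends only on input within distance O(2^j) of its position. Compute each item as soon as possible, and discard it when all items that use it have been computed.

An uncomputed item with an available input depends on both read and unread data. It therefore lies within O(2^j) of the current position or of position 0. There are O(L) such items, so O(LD) items are stored at any time. ∎

**First consequences.** For the Haar basis and s = 0, every wavelet has depth 0. Take K = 0 and return the candidate of least E. This proves Theorem 1(e) and the Haar case of Theorem 2.

For any wavelet, take K = log B + O(1). By Lemma 9 and a union bound, some shift makes all B wavelets of an optimal solution good. Run all shifts in parallel and return the candidate of least E. This proves the second case of Theorem 2.

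## 5. Handling the bad wavelets when p < ∞

Define the *weight* m_λ(x) = 2^{j(λ)d/p}|c_λ(x)|, and let μ(x) be the ℓ_p norm of the array of all weights. Summing (F3) over the scales gives

‖x‖_p ≤ C₀L^{1−1/p} μ(x),  μ(x) ≤ C₀L^{1/p}‖x‖_p.  (5)

Let Π be the coordinate projection onto the bad wavelets of the current shift.

**Algorithm.** For each shift, apply Proposition 10 to f − Πf. Complete each candidate that has b terms by adding the B − b terms of Πf of largest weight. Let y be the remaining part of Πf. Evaluate each completed solution in O(N) time and return the best one.

Let g* be optimal and put e = f − g*. The good part g* − Πg* approximates f − Πf with residual e − Πe. Suppose that ‖Πe‖_p ≤ OPT. Then some candidate uses no more terms than g* − Πg*, and its completed solution has error at most

(1+O(ε))(OPT + ‖Πe‖_p) + ‖y‖_p + O(ξ).  (6)

This candidate leaves enough budget for Πg*, and Πf − Πg* = Πe. Keeping the largest weights minimizes μ, so

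μ(y) ≤ μ(Πe).  (7)

It remains to choose K so that Πe and y are small for some shift.

### 5.1 Theorem 1(c) and the first case of Theorem 2

By Lemma 9 and (5), the average of μ(Πe)^p over the shifts is O(2^{−K}L·OPT^p). Take K = p log(L/ε) + O(1). Then some shift satisfies

C₀L^{1−1/p} μ(Πe) ≤ εOPT.

By (5) and (7), both ‖Πe‖_p and ‖y‖_p are at most εOPT. For d = 1 we have D = O(log(L/ε)), so (6) proves Theorem 1(c).

In a stream we cannot evaluate the candidates afterwards. Instead, for each shift we keep the B bad terms of largest weight and the sum of the p-th powers of the other bad weights. These data determine μ(y) for every candidate.

Return the candidate with the least score E + C₀L^{1−1/p}μ(y). The error of every completed solution is at most (score + ξ)/(1−ε). The candidate considered above has score at most (1+O(ε))OPT + ξ. This completes the proof of Theorem 2. ∎

### 5.2 Theorem 1(b)

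Let 1 < p < ∞. By part (e), we may assume that Φ is α-Hölder.

First, every coordinate projection in the wavelet basis has ℓ_p operator norm O(1). This is the classical unconditionality of wavelet bases, which holds in the discrete setting for the following reason. The projection onto a set A has ℓ₂ norm at most 1 and the symmetric kernel

k(t,u) = Σ_{λ∈A} 2^{−j(λ)d} ψ_λ(t)ψ_λ(u).

Only scales with w2^j ≥ |t−u| contribute, where |·| is the maximum distance on G. So (F1) and (F4) give, for t ≠ u and |t−t′| ≤ |t−u|/2,

|k(t,u)| ≤ C|t−u|^{−d},  |k(t,u) − k(t′,u)| ≤ C|t−t′|^α |t−u|^{−d−α}.

The Calderón–Zygmund theorem for doubling spaces [CW] states that an L²-bounded operator with such a kernel is L^p-bounded. Its norm depends only on p, these constants and the doubling constant, so it is uniform in n and A.

Next, the map x ↦ (Πx)_s, with the uniform probability measure on the shifts s, is bounded on ℓ_q for every 1 < q < ∞. On ℓ₂ it has norm O(2^{−K/2}), by orthogonality and Lemma 9. By Riesz–Thorin interpolation, its ℓ_p norm is O(2^{−γK}) for some γ = γ(p) > 0. This use of interpolation follows [LV]. Thus K = O(log(1/ε)) gives a shift with ‖Πe‖_p ≤ εOPT.

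Finally we need Temlyakov's theorem [T]. We include its short proof in our setting.

**Lemma 11.** Let y be obtained from x by deleting its m terms of largest weight. If g has at most m terms, then ‖y‖_p ≤ C‖x−g‖_p.

*Proof.* Let A be a set of indices. By (F1), at each point the sum Σ_{λ∈A} 2^{−j(λ)d/p} 1_{S_λ} is at most a constant times its largest term. Taking p-th powers and summing over G gives

‖Σ_{λ∈A} u_λ 2^{−j(λ)d/p} ψ_λ‖_p ≤ C|A|^{1/p} max|u_λ|.

The same bound for the conjugate exponent, together with Hölder's inequality, gives Σ_{λ∈A} m_λ(v) ≤ C|A|^{1−1/p}‖v‖_p for every v.

Let S be the deleted set and β its least weight. Let T contain the support of g, with |T| = |S|. Outside S ∪ T, the coefficients of y and x−g agree. That part of y has norm O(‖x−g‖_p), by unconditionality.

The part of y on T∖S has norm at most Cβ|T∖S|^{1/p} = Cβ|S∖T|^{1/p}. This is O(‖x−g‖_p), because x−g has weights at least β on S∖T. ∎

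Apply Lemma 11 with x = Πf and g = Πg*. It gives ‖y‖_p ≤ C‖Πe‖_p = O(ε)OPT. Now (6) proves Theorem 1(b). ∎

### 5.3 Theorem 1(d)

Let p = 1 and d ≥ 2, and take K = log(L/ε) + O(1). Proposition 10 spends O(log(L/ε)) bits on each of O(D) coefficients. We reduce this to O(1) bits per coefficient on average.

Put ω_λ = min(1, 4^{depth(λ)−K}). By Lemma 9, its average over the shifts is O(2^{−K}). By (5), some shift therefore satisfies

Σ_λ ω_λ m_λ(e) ≤ εOPT.  (8)

Since ω_λ = 1 for bad λ, both ‖Πe‖_1 and ‖y‖_1 are O(ε)OPT, by (5) and (7).

Group the good wavelets by hull and depth. A group of depth k consists of ν = O(2^{k(d−1)}) wavelets of a single scale. In each group, consider the indices used by g*, and put X = fl(Σ|c_λ(e)|), summed over those indices. Round these coefficients of e toward zero to multiples of 4^{k−K}X/ν. If X = 0, set them to zero.

This changes only coefficients that g* already uses. By (8) and (F3), it changes the good residual by O(εOPT + LNθ) = O(ε)OPT in ℓ₁. So we may use the rounded solution in place of g* − Πg* in the derivation of (6).

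The rounded values in a group are specified by a subset of the group, a number X ∈ Γ, and an integer vector of ℓ₁ norm at most 2ν4^{K−k}. The values outside the subset are the known coefficients of f. Hence a group has at most |Γ|·2^{O(ν(K−k+1))} possibilities.

Now Σ_k 2^{k(d−1)}(K−k+1) = O(D), and (K+1) log|Γ| = O(K²) = O(D). So, after applying fl, the assignment on H(I) belongs to an explicit list of size 2^{O(D)}.

Run the dynamic program using only the listed assignments, and only states obtained by restricting them. By Lemma 8, each block has 2^{O(D)} states and transitions. Every table entry still represents an actual assignment, and the rounded solution remains available. The time is N·2^{O(D)}, with D = O((L/ε)^{d−1}). This completes the proof of Theorem 1. ∎

## 6. Exact optimization is NP-hard

This section proves Theorem 3. Let m be a power of two and n = 4m. Divide the signal into m quadruples. Each supports three *local* Haar wavelets: the left wavelet (1,−1,0,0), the right wavelet (0,0,1,−1), and the middle wavelet (1,1,−1,−1).

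The signal f is the sum of three parts:

- a pattern π_i of mean zero on each quadruple i;
- the constant −T/m;
- Z times each of the m−1 nonconstant wavelets of scale at least 3.

Set B = 2m−1, and take Z larger than the ℓ₁ norm of the sum of the first two parts. Omitting one of the m−1 large wavelets gives error at least Z, so every optimal solution uses them all.

On quadruple i, the residual is then π_i − v_i minus a combination of b_i local wavelets. Here v_i is a constant and Σb_i ≤ m. If Σb_i = m, the top vector is unused, and the v_i can be any numbers with Σv_i = T.

### Finite p ≠ 2

We reduce from Partition [K]: given positive integers w_i, decide whether Σ ±w_i = 0 for some choice of signs. We may assume that m is a power of two and that all w_i lie in [W,(1+η)W], for any fixed η > 0. To arrange this, pad the instance with at least as many zeros as it has entries, and add a large W to every entry.

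Take T = 0 and π_i = w_i(4,−2,2,−4). For the pattern (4,−2,2,−4), let β_b be the least p-th power of the error using b local wavelets and a free constant v. Convexity and symmetry give

β_0 = 2(2^p+4^p),  β_2 = 4,  β_3 = 0.

With only the left wavelet, the least p-th power of the error for a given v is

h(v) = 2|1−v|^p + |2−v|^p + |4+v|^p.

With only the right wavelet it is h(−v). With only the middle wavelet it is at least 4·3^p, which exceeds h(−1).

The function h has a unique minimizer v₀. This follows from strict convexity when p > 1, and v₀ = 1 when p = 1. Moreover,

h′(0) = p(2^{p−1}−2)(2^{p−1}+1) ≠ 0.

Hence v₀ ≠ 0 and β_1 = h(v₀) < h(0).

Put ν = 2^p+4^p−2 ≥ 4, so that h(0) = ν+4. For b = 0, 2, 3 we get

β_b + bν ≥ h(0) + ν > β_1 + ν.

For small enough η, it follows that w_i^pβ_b + bνW^p > w_i^pβ_1 + νW^p whenever b ≠ 1. Summing over the quadruples and using Σb_i ≤ m gives

OPT^p ≥ β_1 Σ_i w_i^p.

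A solution attains this bound exactly when each quadruple optimally uses either just its left wavelet, with v_i = v₀w_i, or just its right wavelet, with v_i = −v₀w_i. The condition Σv_i = 0 makes this possible exactly when the Partition instance is solvable. In that case every optimal support exhibits a partition, which can be checked.

### p = ∞

Given positive integers w_i and an integer T, put R = 2 max w_i and

π_i = (w_i+R, w_i−R, −w_i+R, −w_i−R).

To achieve error at most R, a pair of entries whose own wavelet is unused must have residual mean zero. This is impossible for both pairs if no local wavelet is used. So each quadruple uses exactly one. The left, middle and right choices are feasible exactly when v_i = −w_i, 0 and w_i, respectively.

Thus OPT ≤ R exactly when Σ s_i w_i = T for some s_i ∈ {−1,0,1}, and an optimal support then exhibits the s_i.

This last problem is NP-hard by reduction from Exact Cover [K]. Duplicate sets until their number m is a power of two. Let w_i be the incidence vector of the i-th nonempty set, read in base 2m+1. Let T + Σw_i be the all-ones number in that base. There are no carries, so solutions with s_i+1 ∈ {0,1,2} are precisely exact covers. ∎

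## 7. No PTAS for images under maximum error

This section proves Theorem 4. The four-tap filter is h = (1+√3, 3+√3, 3−√3, 1−√3)/4. Its scaling function is Hölder continuous and supported on [0,3], with Φ(1) = (1+√3)/2 and Φ(2) = (1−√3)/2 [D]. Therefore

Ψ(1/2) = −1/4,  Ψ(3/2) = √3,  Ψ(5/2) = 1/4.  (9)

Write χ_{j,k} = ψ_{j,k₁} ⊗ ψ_{j,k₂}. Fix C₁ so that ‖x‖_∞ ≤ 4 implies |c_λ(x)| ≤ C₁ for all λ. Fix δ > 0 with δ‖ψ_λ‖_∞ ≤ 1/4 for all λ. Call a pixel *even* or *odd* according to the sum of its coordinates.

### 7.1 A gadget that excludes an interval

Let J be a large constant. Put A = χ_{J,k} and A′ = −χ_{J,k+(2,0)}, and use the coordinates 2^{−J}t − k. By (9) and (F4), the following hold on squares of side Ω(2^J) pixels around the indicated points.

| Point | Values |
|---|---|
| (3/2, 3/2) | A ≥ 2, A′ = 0 |
| (7/2, 3/2) | A = 0, A′ ≤ −2 |
| (5/2, 3/2) | A ≥ 0.4, A′ ≥ 0.4 |
| (6, 6) | A = A′ = 0 |

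Call [0,7]² the *core*. By (F4) there is a constant C₂, independent of J, with the following property. Any combination of wavelets of scale greater than J+C₂, with coefficients of modulus at most C₁, oscillates by at most δ/10 on the core.

Call a wavelet *local* if its scale is at most J+C₂ and its box meets the core. Let W be a square of side O(2^J) that contains the core, all local boxes, and a further margin of two pixels.

Let τ ≤ δ/100 be a small constant. Given −τ ≤ t_− ≤ t_0 ≤ t_1 ≤ t_+ ≤ τ, define on W

lo = min(t_− + δA, t_1 + δA′),  hi = max(t_0 + δA, t_+ + δA′).

The gadget is the function f_0 that equals lo+1 on even pixels and hi−1 on odd pixels.

We have |lo|, |hi| ≤ 1/2. So lo ≤ x ≤ hi implies |f_0−x| ≤ 1. Conversely, |f_0−x| ≤ 1+ε implies

x ≥ lo − ε on even pixels,  x ≤ hi + ε on odd pixels.  (10)

**Lemma 12.** The constants J and τ can be chosen so that the following hold for all ε ≤ τ. Put V = [t_−,t_0] ∪ [t_1,t_+].

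1. If v ∈ V, then one of v+δA and v+δA′ is within 1 of f_0 on W.
2. If ‖x‖_∞ ≤ 4 and |f_0−x| ≤ 1+ε on W, then x has a nonzero local coefficient.
3. Suppose λ is local, |z| ≤ C₁, and |f_0 − v − zψ_λ| ≤ 1+ε on W for a constant v. Then v is within ε of V.

*Proof.* For part 1, the appropriate function lies between lo and hi.

For part 2, apply (10) near (5/2,3/2) and near (6,6). It shows that x oscillates on the core by at least 0.4δ − 4τ > δ/10. Nonlocal wavelets alone cannot do this.

For part 3, applying (10) on the margin gives t_− − ε ≤ v ≤ t_+ + ε. Put y = zψ_λ/δ. Then

y ≥ min(A,A′) − 4τ/δ on even pixels,  y ≤ max(A,A′) + 4τ/δ on odd pixels.

In particular, y ≥ 0.3 on the even pixels of a square of side Ω(2^J). Hence ‖y‖₂² = Ω(4^J) and j(λ) ≥ J − O(1).

By (F4), each of y, A and A′ therefore changes by O(2^{−αJ}) between adjacent pixels. So at every pixel of W,

min(A,A′) − β ≤ y ≤ max(A,A′) + β,  where β = O(2^{−αJ} + τ/δ).

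Thus (y−A)(y−A′) ≤ O(β) pointwise. If ψ_λ is neither A nor −A′, orthogonality gives

‖y‖₂² = Σ_W (y−A)(y−A′) ≤ O(β)·4^J.

The implied constants do not depend on J or τ. For large J and small τ, this contradicts the lower bound on ‖y‖₂².

If ψ_λ = A, take an odd pixel near (7/2,3/2). There ψ_λ = 0 and hi = t_0, so v ≤ t_0+ε. If ψ_λ = −A′, take an even pixel near (3/2,3/2). There ψ_λ = 0 and lo = t_1, so v ≥ t_1−ε. ∎

### 7.2 The reduction

Consider the problem of labeling the vertices of a square grid from an alphabet {0, …, q−1}, where each edge specifies a nonempty set of allowed pairs. This is NP-complete for some fixed q: use the local windows of a Cook–Levin tableau as labels.

Encode label σ by the number σqζ at even vertices and by σζ at odd vertices, where ζ > 0 is a small constant. The difference of the codes at two adjacent vertices then determines both labels.

Let J′ be a constant much larger than J, to be fixed below. Associate with vertex u the wavelet X_u = χ_{J′,2u}. Take n linear in the side of the grid and large enough to avoid wrapping around.

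Each vertex and edge has a *site*, given in units of 2^{J′}, and a linear form ℓ(z):

| Object | Site | Form ℓ(z) |
|---|---|---|
| vertex u | 2u + (3/2, 3/2) | 3z_u |
| edge from u to u′ = u+(1,0) | 2u + (5/2, 3/2) | (√3/4)(z_u − z_{u′}) |
| edge from u to u′ = u+(0,1) | 2u + (3/2, 5/2) | (√3/4)(z_u − z_{u′}) |

By (9) and (F4), Σ z_uX_u tends to ℓ(z) within any bounded distance of the site as J′ → ∞. The convergence is uniform over all sites and all z with |z_u| ≤ C₁.

Choose ζ so that the values of all forms on codes lie in [−τ,τ]. Let γ > 0 be the least gap between distinct such values of any one form, and put ε = min(τ,γ)/10.

For each site, let T be the set of values of its form on the allowed labels or pairs. For each two consecutive elements t_0 < t_1 of T, place a gadget near the site, with t_− = min T and t_+ = max T. If T is a singleton, place one gadget with all four parameters equal to its element.

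There are at most q² gadgets per site. They fit in disjoint squares within distance O(2^J) of the site. Now choose J′ so large that all gadgets are disjoint and

|Σ z_uX_u − ℓ(z)| ≤ ε/4 on each gadget, whenever all |z_u| ≤ C₁.  (11)

None of these constants depends on the instance. Let f_0 be the gadget function on each square and zero elsewhere. Put

f = f_0 + (C₁+1) Σ_u X_u,  B = (number of vertices) + (number of gadgets).

**If a valid labeling exists, then OPT ≤ 1+ε/4.** Let z be its code. Use the coefficient C₁+1+z_u for X_u. In each gadget, use the wavelet given by Lemma 12(1). By (11), the error on the gadgets is at most 1+ε/4. Elsewhere it is O(ζ), which is at most 1.

**If OPT ≤ 1+ε, then a valid labeling exists.** Let g be optimal and put x = g − (C₁+1)ΣX_u. Then ‖f_0−x‖_∞ ≤ 1+ε. So ‖x‖_∞ ≤ 4, and all coefficients of x have modulus at most C₁. Hence g uses every X_u.

By Lemma 12(2), g also uses a local wavelet in every gadget. This exhausts the budget. Thus x is Σ z_uX_u plus exactly one local wavelet per gadget.

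Apply (11) and Lemma 12(3), with 2ε in place of ε, to all gadgets at a site. Together they show that ℓ(z) is within 2ε of T. At a vertex, this places z_u within 2ε/3 of a code, which we take as the label of u. At an edge, the form evaluated on these codes is within 3ε < γ of an allowed value. It therefore equals that value, and the pair of labels is allowed.

Finally, round the entries of f to rationals with error at most ε/8. It is then NP-hard to distinguish OPT ≤ 1+3ε/8 from OPT > 1+7ε/8. This proves Theorem 4. ∎

## 8. Remaining questions

The existence of a PTAS for general wavelets is now decided for every pair (d,p) except p = 1 with d ≥ 3. In that case Theorem 1(d) gives a quasi-polynomial scheme. I also do not know whether a non-Haar wavelet admits a scheme that is polynomial in both n and 1/ε when d = 1 and p ≠ 2.
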